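# The exact multifractal spectrum and the phase transitions of inhomogeneous Bernoulli products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Batakis and Testud bounded the dimension of certain level sets of an inhomogeneous Bernoulli product. We compute this dimension for every sequence of weights and every level, and we prove their conjecture on exact level sets. We obtain the whole Hausdorff spectrum, and necessary and sufficient conditions for the multifractal formalism. Finally, we determine exactly which subsets of ℝ are sets of phase transitions.

## 1. Introduction

Let $\Sigma=\{0,1\}^{\mathbb N}$, where the cylinder $I_n(x)$ has diameter $2^{-n}$. We write $\log=\log_2$. Hausdorff and packing dimension are denoted by $\dim$ and $\operatorname{Dim}$. The empty set has dimension $-\infty$, and $\sup\emptyset=-\infty$.

Given weights $p_i\in(0,1)$, let $\mu$ be the product measure with $\mu(x_i=0)=p_i$. Put
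$$f_i(0)=-\log p_i,\qquad f_i(1)=-\log(1-p_i),\qquad M_i=\max f_i\ge 1,$$
$$S_n(x)=-\log\mu(I_n(x))=\sum_{i\le n}f_i(x_i).$$
Let $\underline d(x)$ and $\overline d(x)$ be the lower and upper limits of $S_n(x)/n$. For $\alpha\in\mathbb R$, set
$$E_\alpha=\{\underline d=\alpha\},\quad \underline E_\alpha=\{\underline d\le\alpha\},\quad F_\alpha=\{\overline d=\alpha\},\quad \overline F_\alpha=\{\overline d\ge\alpha\}.$$
Finally, let $\varphi(p,q)=\log(p^q+(1-p)^q)$ and $\varphi_i=\varphi(p_i,\cdot)$, and define
$$\tau_n=\frac1n\sum_{i\le n}\varphi_i,\quad \tau=\limsup_n\tau_n,\quad \tau^*(\alpha)=\inf_q(\alpha q+\tau(q)),\quad h_n(q)=\tau_n(q)-q\tau_n'(q).$$
A *phase transition* is a point where $\tau$ is not differentiable.

### Previous results

Batakis and Testud [BT] proved
$$\liminf_n h_n(q)\le\dim\big(\underline E_{-\tau'(q^-)}\cap\overline F_{-\tau'(q^+)}\big)\le\max_\pm\tau^*(-\tau'(q^\pm)).\tag{1}$$
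(Their 2007 preprint prints a minimum on the right. Its proof gives the maximum, and Section 6 shows that the minimum is not a valid bound.)

They also proved that $\dim(E_\alpha\cap F_\alpha)=\tau^*(\alpha)$ if $q>0$, $\tau_n(q)$ converges and $\alpha=-\tau'(q)$ exists. They constructed a product whose phase transitions are dense in $(1,\infty)$. At the end of Section 2 of the preprint they conjectured that $\dim E_\alpha=\dim\underline E_\alpha$ at non-stationary points of $t\mapsto\dim\underline E_t$, and likewise for $F_\alpha$.

The other exact formulas known to me all require special structure.

- Ben Nasr–Bhouri–Heurteaux [BBH], Ben Nasr–Peyrière [BP], Shen [Sh] and Yuan [Y] study models in which two sets of parameters alternate on rapidly growing blocks. Yuan computes all the lower, upper and joint spectra of such a model.
- Fan [Fa] treats general non-stationary potentials, assuming that the pressure converges.
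- Bárány–Rams–Shi [BRS] prove continuity and concavity of the spectrum of limits for general sequences of potentials. They compute it for typical random weights and for weights with limiting frequencies.

Barral [B] realizes arbitrary admissible $L^q$-spectra by general measures. This does not decide what Bernoulli products can do.

### New results

The key step is to replace the parameter $q$ of the Legendre transform by a monotone sequence. Define
$$D_n^+(\alpha)=\inf_{0<q_1\le\dots\le q_n}\frac{\sum_{i\le n}|q_i|^{-1}\big(\alpha q_i+\varphi_i(q_i)\big)}{\sum_{i\le n}|q_i|^{-1}}.$$
Let $D_n^-(\alpha)$ be the infimum of the same expression over $0>q_1\ge\dots\ge q_n$, and put
$$D^\pm(\alpha)=\lim_{\varepsilon\downarrow0}\limsup_{n\to\infty}D_n^\pm(\alpha\pm\varepsilon).$$

**Theorem A.** *For every sequence of weights and all $\alpha,\beta\in\mathbb R$:*

*(a) $\dim\underline E_\alpha=D^+(\alpha)$, $\dim\overline F_\beta=D^-(\beta)$, and*
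$$\dim(\underline E_\alpha\cap\overline F_\beta)=\min\{D^+(\alpha),D^-(\beta)\}.$$

*(b) If $\dim\underline E_t<\dim\underline E_\alpha$ for all $t<\alpha$, then $\dim E_\alpha=\dim\underline E_\alpha$. If $\dim\overline F_t<\dim\overline F_\beta$ for all $t>\beta$, then $\dim F_\beta=\dim\overline F_\beta$.*

Part (a) replaces (1) by an equality. Part (b) proves the conjecture.

A *profile* is a sequence $r\in[0,1]^{\mathbb N}$. Let $\nu_r$ be the product measure with $\nu_r(x_i=1)=r_i$. Extend each $f_i$ affinely to $[0,1]$, which defines $S_n(r)$, $\underline d(r)$ and $\overline d(r)$. With $H$ the binary entropy, let $H_n(r)=\sum_{i\le n}H(r_i)$. Let $\underline h(r)$ and $\overline h(r)$ be the lower and upper limits of $H_n(r)/n$.

For a nonempty closed interval $K$, possibly unbounded, let $\sigma_K(v)=\sup_{y\in K}vy$ and $K^\varepsilon=K+[-\varepsilon,\varepsilon]$. For $N\le n$ put
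$$C_{N,n}(K)=\inf_{T,u}\frac{\sum_{i\le n}T_i\varphi_i(u_i/T_i)+\sum_{m=N}^n m\,\sigma_K(u_m-u_{m+1})}{\sum_{i\le n}T_i}.\tag{2}$$
Here $T_1=\dots=T_N\ge\dots\ge T_n>0$, and the $u_i$ are real with $u_1=\dots=u_N$ and $u_{n+1}=0$. Set
$$C(K)=\lim_{\varepsilon\downarrow0}\lim_{N\to\infty}\lim_{n\to\infty}C_{N,n}(K^\varepsilon).$$
All three limits are monotone, by Lemma 4 below.

**Theorem B.** *(a) For every sequence of weights and every Borel set $Z\subset[0,\infty]^2$, the set $X_Z=\{x:(\underline d(x),\overline d(x))\in Z\}$ satisfies*
$$\dim X_Z=\sup\{\underline h(r):\nu_r(X_Z)=1\},\qquad \operatorname{Dim}X_Z=\sup\{\overline h(r):\nu_r(X_Z)=1\}.$$

*(b) Suppose $M_n=o(n)$. Let $\alpha_0$ and $\beta_0$ be the lower and upper limits of $-\tau_n'(0)$. Then, for every $\alpha\in\mathbb R$,*
$$\dim E_\alpha=\begin{cases}D^+(\alpha),&\alpha\le\alpha_0,\\ C([\alpha,\infty)),&\alpha\ge\alpha_0,\end{cases}\qquad \dim F_\alpha=\begin{cases}C((-\infty,\alpha]),&\alpha\le\beta_0,\\ D^-(\alpha),&\alpha\ge\beta_0,\end{cases}$$
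*and $\dim(E_\alpha\cap F_\alpha)=C(\{\alpha\})$. The hypothesis cannot be weakened to $M_n=O(n)$.*

The last two theorems assume that $\tau$ is finite on $\mathbb R$. This is equivalent to $\sum_{i\le n}M_i=O(n)$. Indeed, $|q|M_i\le\varphi_i(q)\le|q|M_i+1$ for $q<0$, and $-q\le\varphi_i(q)\le1$ for $q\ge0$.

**Theorem C.** *Suppose $\tau$ is finite. Let $q\ne0$ and $-\tau'(q^+)\le\alpha\le-\tau'(q^-)$. Put $L_\alpha=E_\alpha$ if $q>0$, and $L_\alpha=F_\alpha$ if $q<0$.*

*(a) $\dim L_\alpha=\tau^*(\alpha)$ if and only if there is a sequence $n_k\to\infty$ such that*
$$-\tau_{n_k}'(q)\to\alpha\quad\text{and}\quad\liminf_k\min_{\delta n_k\le m\le n_k}h_m(q)\ge\tau^*(\alpha)\ \text{ for every }\delta\in(0,1).\tag{3}$$

*(b) $\dim(E_\alpha\cap F_\alpha)=\tau^*(\alpha)$ if and only if $\tau_n(q)$ converges and $\tau'(q)$ exists.*

Thus the sufficient condition of [BT] is also necessary. The necessity of convergence in (b) is in the spirit of [BBH].

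**Theorem D.** *A set $Q\subset\mathbb R$ is the set of phase transitions of some inhomogeneous Bernoulli product with finite $\tau$ if and only if:*

1. *$Q$ is at most countable;*
2. *$0\in Q$ or $Q=-Q$;*
3. *$-1\in Q$ implies $1\in Q$.*

*The weights can be taken in any prescribed nondegenerate compact interval $I\subset(0,1)$.*

**Methods.** Section 2 adapts the method of types from information theory. Variational principles over inhomogeneous Bernoulli measures appear for self-affine sponges in [DS, BB]. The form of $D_n^\pm$ is analogous to the solution of the generalized random energy model [DG]. Concatenation along sparse scales is a standard device, used for example in [BRS].

We use two standard results.

- **Local dimension principle** (see [F, Prop. 2.3]; the proof applies to $\Sigma$). If a finite measure has lower local dimension at most $s$ everywhere on $E$, then $\dim E\le s$. If its lower local dimension is at least $s$ almost everywhere, then every Borel set of positive measure has dimension at least $s$. The same holds for upper local dimension and $\operatorname{Dim}$.
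- **Minimax theorem** [Si]. Let $L(r,y)$ be continuous, concave in $r$ on a compact convex set, and convex in $y$ on a convex set. Then $\sup_r\inf_yL=\inf_y\sup_rL$.

## 2. From points to profiles and back

For a finite $J\subset\mathbb N$, let $S_J$ and $H_J$ denote the sums over $i\in J$. We will often use the following bound: a sum of independent variables with values in $[0,b]$ has variance at most $b$ times its mean.

Under $\nu_r$, the variable $-\log\nu_r(I_n(x))$ is a sum of independent terms. These have means $H(r_i)$ and variances at most
$$\kappa=\sup_{0<t<1}t(1-t)\log^2\frac t{1-t}<\infty.$$
By Kolmogorov's strong law, the lower and upper local dimensions of $\nu_r$ are $\underline h(r)$ and $\overline h(r)$ almost everywhere.

Moreover, if $W\subset\{0,1\}^J$ has $\nu_r$-probability at least $\eta>0$, then
$$\log\#W\ge H_J(r)-\sqrt{2\kappa|J|/\eta}-\log(2/\eta).\tag{4}$$
Indeed, by Chebyshev's inequality, the words of probability greater than $2^{-H_J(r)+\sqrt{2\kappa|J|/\eta}}$ have total mass at most $\eta/2$.

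Divide $\mathbb N$ into consecutive blocks $J_j=(t_{j-1},t_j]$ with $|J_j|=j^5$. Since $t_{j+1}/t_j\to1$, for any nonnegative nondecreasing sequence $(a_n)$ the lower and upper limits of $a_n/n$ can be computed along $(t_j)$.

For a word $w\in\{0,1\}^{J_j}$, let $P(w)$ be the set of the $j^4$ positions where $f_i(w_i)$ is largest, with ties broken by position. Let $b(w)=\max_if_i(w_i)$. The *type* of $w$ is
$$\Big(P(w),\ w|_{P(w)},\ \big\lfloor jS_{J_j}(w)/b(w)\big\rfloor\Big).$$
The number $\Theta_j$ of types is at most $(2j^5)^{j^4}j^6$, so $\log\Theta_j=o(|J_j|)$. The first two entries determine $b(w)$. Hence two words $w,w'$ of the same type satisfy
$$|S_{J_j}(w')-S_{J_j}(w)|\le S_{J_j}(w)/j.\tag{5}$$

For $x\in\Sigma$, let $W_j(x)$ be the set of words with the same type as $x|_{J_j}$. Let $\underline c(x)$ and $\overline c(x)$ be the lower and upper limits of $t_k^{-1}\sum_{j\le k}\log\#W_j(x)$.

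**Lemma 1.** *(a) Every $E\subset\Sigma$ satisfies $\dim E\le\sup_E\underline c$ and $\operatorname{Dim}E\le\sup_E\overline c$.*

*(b) For every $x\in\Sigma$ there is a profile $r$ with $\underline h(r)\ge\underline c(x)$, $\overline h(r)\ge\overline c(x)$ and*
$$(\underline d,\overline d)(r)=(\underline d,\overline d)(x)=(\underline d,\overline d)(y)\quad\text{for }\nu_r\text{-a.e. }y.$$

*Proof.* (a) Independently on each block, choose a type uniformly, and then choose a word of that type uniformly. The resulting measure gives $I_{t_k}(x)$ the mass $\prod_{j\le k}(\Theta_j\#W_j(x))^{-1}$. Its local dimensions at every $x$ are therefore $\underline c(x)$ and $\overline c(x)$. Apply the local dimension principle.

(b) On $J=J_j$, let $r$ be the average of the words of $W_j(x)$. Subadditivity of entropy gives $H_J(r)\ge\log\#W_j(x)$, which proves the two inequalities. By (5), $|S_J(r)-S_J(x)|\le S_J(x)/j$.

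Under $\nu_r$, the digits $y_i$ with $i\in P=P(x|_J)$ are deterministic. At any other position of $J$, each digit of positive probability occurs in some word of $W_j(x)$. So, almost surely,
$$f_i(y_i)\le\min_{l\in P}f_l(x_l)\le S_J(x)/j^4\qquad(i\in J\setminus P).$$
Hence $\operatorname{Var}S_J\le2S_J(x)^2/j^4$, and
$$\nu_r\big(|S_J(y)-S_J(r)|>S_J(x)/j\big)\le2/j^2.$$
By Borel–Cantelli, $S_{J_j}(y)/S_{J_j}(x)\to1$ almost surely. Also $S_{J_j}(r)/S_{J_j}(x)\to1$. Summing over blocks gives the claim, including when the limits are infinite. ∎

**Proof of Theorem B(a).** The lower bounds follow from the local dimension principle applied to $\nu_r$. For $x\in X_Z$, the profile of Lemma 1(b) satisfies $\nu_r(X_Z)=1$. Lemma 1(a) now gives the upper bounds. ∎

The next two lemmas turn profiles into sets.

**Lemma 2.** *For any profile $r$ and $J=J_j$, the sets*
$$W_j^{\le}(r)=\{w:S_J(w)\le(1+1/j)S_J(r)\},\qquad W_j^{\ge}(r)=\{w:S_J(w)\ge(1-1/j)S_J(r)\}$$
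*are nonempty. Each has at least $2^{H_J(r)-O(j^3)}$ elements, with an absolute implied constant.*

*Proof.* By Markov's inequality, $W_j^\le(r)$ has $\nu_r$-probability at least $1/(j+1)$. Apply (4).

For $W_j^\ge(r)$ we may assume $j\ge2$. At the $j^3$ positions of $J$ with the largest $M_i$, replace $r_i$ by a digit maximizing $f_i$. The new profile $r'$ satisfies $S_J(r')\ge S_J(r)$ and $H_J(r')\ge H_J(r)-j^3$.

At all other positions, $M_i\le S_J(r')/j^3$. Thus $\operatorname{Var}S_J\le S_J(r')^2/j^3$ under $\nu_{r'}$. By Chebyshev's inequality, $W_j^\ge(r)$ has $\nu_{r'}$-probability at least $1-1/j\ge1/2$. Apply (4) to $r'$. ∎

**Lemma 3.** *If $M_n=o(n)$, then*
$$\dim X_Z=\sup\{\underline h(r):(\underline d(r),\overline d(r))\in Z\}.$$

*Proof.* Lemma 1 gives the upper bound.

For the lower bound, let $\epsilon(t)=\sup_{i\ge t}M_i/i$, so that $1/t\le\epsilon(t)\to0$. Divide $\mathbb N$ into new blocks $B_k$, where a block starting at $t$ has length $\lceil t\sqrt{\epsilon(t)}\rceil$. Then
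$$|B_k|\to\infty,\qquad |B_k|=o(\min B_k),\qquad \delta_k^2:=\max_{i\in B_k}M_i/|B_k|\to0.$$

Fix a profile $r$. On $B=B_k$ we have, under $\nu_r$,
$$\operatorname{Var}S_B\le\delta_k^2|B|S_B(r)\le\tfrac14\delta_k^2\big(|B|+S_B(r)\big)^2.$$
So the set $W_k$ of words with $|S_B(w)-S_B(r)|\le\delta_k(|B|+S_B(r))$ has probability at least $3/4$. By (4), $\log\#W_k\ge H_B(r)-O(\sqrt{|B|})$.

The product of the uniform measures on the $W_k$ shows that $\dim\prod_kW_k\ge\underline h(r)$. For $x\in\prod_kW_k$ and block endpoints $n$, we have $|S_n(x)-S_n(r)|=o(n+S_n(r))$. Hence $(\underline d,\overline d)(x)=(\underline d,\overline d)(r)$. ∎

## 3. Duality

Let $g_i(q)=(1-p_i)^q2^{-\varphi_i(q)}$, and let $\mathrm{KL}$ denote binary relative entropy. Direct substitution gives
$$\mathrm{KL}(t\,\|\,g_i(q))=qf_i(t)+\varphi_i(q)-H(t).\tag{6}$$
In particular, $\varphi_i(q)=\max_{0\le t\le1}(H(t)-qf_i(t))$.

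**Lemma 4.** *Let $K_N,\dots,K_n$ be nonempty closed intervals. Then*
$$\sup\Big\{\min_{N\le m\le n}\frac{H_m(r)}m\ :\ \frac{S_m(r)}m\in K_m\text{ for }N\le m\le n\Big\}$$
*equals the infimum in (2), with $\sigma_{K_m}$ in place of $\sigma_K$ in the $m$-th term.*

*Proof.* For $N\le m\le n$, take $\lambda_m\ge0$ with $\lambda_n>0$ and $\sum m\lambda_m=1$. Take real $v_m$ with $\sigma_{K_m}(v_m)<\infty$. For $r\in[0,1]^n$ put
$$L(r;\lambda,v)=\sum_{m=N}^n\big(\lambda_mH_m(r)+m\sigma_{K_m}(v_m)-v_mS_m(r)\big).$$
The infimum over $(\lambda,v)$ is $\min_mH_m(r)/m$ if $r$ satisfies the constraints, and $-\infty$ otherwise. By the minimax theorem, the supremum in the lemma equals $\inf_{\lambda,v}\max_rL$.

Put $T_i=\sum_{m\ge\max(i,N)}\lambda_m$ and $u_i=\sum_{m\ge\max(i,N)}v_m$. Then $\sum T_i=1$ and
$$L=\sum_{i\le n}\big(T_iH(r_i)-u_if_i(r_i)\big)+\sum_{m=N}^nm\,\sigma_{K_m}(u_m-u_{m+1}).$$
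By (6), maximizing each coordinate gives the numerator of (2). The quotient (2) is unchanged by positive scaling of $(T,u)$, so the normalization $\sum T_i=1$ can be dropped. ∎

Now take $N=1$, $K_m=\mathbb R$ for $m<n$, and $K_n=(-\infty,\alpha]$. The numerator is finite only when $u_i\equiv u\ge0$. By continuity and scaling we may take $u=1$, and then we set $q_i=1/T_i$. For $K_n=[\alpha,\infty)$ we take $u=-1$ and $q_i=-1/T_i$. This gives
$$D_n^+(\alpha)=\sup_{S_n(r)\le n\alpha}\ \min_{m\le n}\frac{H_m(r)}m,\qquad D_n^-(\alpha)=\sup_{S_n(r)\ge n\alpha}\ \min_{m\le n}\frac{H_m(r)}m.\tag{7}$$
In particular, $D^\pm$ and $C$ take values in $[0,1]\cup\{-\infty\}$.

## 4. Proof of Theorem A

**Upper bounds.** Let $x\in\underline E_\alpha$, take $r$ from Lemma 1(b), and let $s<\underline h(r)$. Replace sufficiently many initial coordinates of $r$ by $1/2$. Then $H_m(r)\ge sm$ for all $m\ge1$, and still $\underline d(r)\le\alpha$.

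By (7), for each $\varepsilon>0$ we have $D_n^+(\alpha+\varepsilon)\ge s$ for infinitely many $n$. Thus $\underline c(x)\le D^+(\alpha)$, and Lemma 1(a) gives $\dim\underline E_\alpha\le D^+(\alpha)$. The same argument gives $\dim\overline F_\beta\le D^-(\beta)$.

**Lower bounds.** We may assume $s=\min\{D^+(\alpha),D^-(\beta)\}\ge0$. We choose, in stages, a profile $r$ and a set of words $W_j$ on each block $J_j$. Put $m_0=0$. Suppose the choices have been made up to a block endpoint $m_{k-1}$.

First choose a block endpoint $m_k'>km_{k-1}$. By (7), there are an integer $n_k>k\sum_{i\le m_k'}M_i$ and a profile $r^k$ such that
$$H_l(r^k)\ge(s-1/k)\,l\qquad(l\le n_k)$$
and
$$S_{n_k}(r^k)\le(\alpha+1/k)n_k\ \ (k\text{ odd}),\qquad S_{n_k}(r^k)\ge(\beta-1/k)n_k\ \ (k\text{ even}).$$
Set $r^k_i=1/2$ for $i>n_k$, so that the entropy bound holds for all $l$.

For odd $k$, let $m_k$ be the last block endpoint $\le n_k$. For even $k$, let it be the first block endpoint $\ge n_k$. Then $m_k/n_k\to1$. Stage $k$ consists of the following choices.

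- On the blocks in $(m_{k-1},m_k']$, put $r_i=1/2$ and allow all words.
- On the blocks in $(m_k',m_k]$, put $r_i=r^k_i$. Take $W_j=W_j^\le(r^k)$ for odd $k$, and $W_j=W_j^\ge(r^k)$ for even $k$.

Let $X=\prod_jW_j$. For $x\in X$,
$$S_{m_k}(x)\le n_k/k+(1+o(1))S_{n_k}(r^k)\qquad(k\text{ odd}),$$
$$S_{m_k}(x)\ge(1-o(1))\big(S_{n_k}(r^k)-n_k/k\big)\qquad(k\text{ even}).$$
Therefore $X\subset\underline E_\alpha\cap\overline F_\beta$.

For $m_k'\le l\le m_k$ we have
$$H_l(r)\ge H_l(r^k)-m_{k-1}\ge(s-2/k)\,l.$$
The bound $H_l(r)\ge(s-2/k)l$ persists for $m_k\le l\le m_{k+1}'$, since each added coordinate has entropy $1\ge s$. So $\underline h(r)\ge s$.

Let $\nu$ be the product of the uniform measures on the $W_j$. By Lemma 2,
$$-\log\nu(I_{t_j}(x))\ge H_{t_j}(r)-o(t_j)\qquad(x\in X).$$
Thus every Borel set of positive $\nu$-measure has dimension at least $s$. This proves the formula for the intersection. Using stages of only one kind proves the other two formulas in (a).

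**Part (b).** The construction gives a probability measure $\nu$ on $\underline E_\alpha$ that vanishes on every Borel set of dimension less than $\dim\underline E_\alpha$. By hypothesis, $\nu(\underline E_{\alpha-1/k})=0$ for all $k$. Hence $\nu(E_\alpha)=1$, and so $\dim E_\alpha\ge\dim\underline E_\alpha$. The reverse inequality holds by inclusion. The proof for $F_\beta$ is the same. ∎

## 5. Proof of Theorem B(b)

Assume $M_n=o(n)$, and let $G(K)=\{x:\operatorname{dist}(S_n(x)/n,K)\to0\}$.

**Step 1: $\dim G(K)=C(K)$.** If a profile $r$ satisfies $\operatorname{dist}(S_n(r)/n,K)\to0$, then Lemma 4 gives $\underline h(r)\le C(K)$. By Lemma 3, it remains to construct such a profile with $\underline h(r)\ge s:=C(K)$, assuming $s\ge0$.

By Lemma 4 and compactness of $[0,1]^{\mathbb N}$, for each $k$ there are $N_k$ and a profile $r^k$ with
$$S_n(r^k)/n\in K^{1/k},\qquad H_n(r^k)/n\ge s-1/k\qquad(n\ge N_k).$$
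List the profiles $(1-\frac lk)r^k+\frac lkr^{k+1}$, for $0\le l<k$, in lexicographic order of $(k,l)$. Call them $v^1,v^2,\dots$. If $v^j$ corresponds to $(k,l)$, then $v^{j+1}$ is given by the same formula with $l+1$ in place of $l$.

Let $z$ be any profile with $z_i\in\{v_i^j,v_i^{j+1}\}$ for all $i$. Since each $f_i$ is affine and positive,
$$\Big(1-\frac{l+1}k\Big)S_n(r^k)+\frac lkS_n(r^{k+1})\le S_n(z)\le\Big(1-\frac lk\Big)S_n(r^k)+\frac{l+1}kS_n(r^{k+1}).$$
The left inequality also holds for $H_n$, because $H$ is concave and nonnegative. The coefficients on the two sides sum to $1-1/k$ and $1+1/k$. So there are numbers $\eta_j\to0$, independent of $z$, such that
$$\operatorname{dist}(S_n(z)/n,K)\le\eta_j,\qquad H_n(z)/n\ge s-\eta_j$$
for all $n\ge N_j':=\max(N_k,N_{k+1})$.

Choose integers $m_0=0$ and $m_j>\max(N_j',\,j\sum_{i\le m_{j-1}}M_i)$. Put $r_i=v_i^j$ for $m_{j-1}<i\le m_j$. When $m_j<n\le m_{j+1}$, the profile $r$ agrees on $(m_{j-1},n]$ with some $z$ as above. Hence $S_n(r)$ and $H_n(r)$ differ from $S_n(z)$ and $H_n(z)$ by at most $n/j$. This $r$ has the required properties.

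**Step 2: reaching an exact level.** The constant profile $1/2$ has $(\underline d,\overline d)=(\alpha_0,\beta_0)$.

*Claim. If $\alpha$ lies between $\underline d(r)$ and $\alpha_0$, then some profile $r'$ has $\underline d(r')=\alpha$ and every $r_i'$ between $r_i$ and $1/2$. In particular, $\underline h(r')\ge\underline h(r)$.*

This is clear if $\alpha$ equals $\underline d(r)$ or $\alpha_0$. Otherwise, label the profiles $r$ and $1/2$ as $y$ and $z$ in such a way that $\underline d(y)<\alpha<\underline d(z)$.

Let $w$ be a profile that eventually agrees with $z$; initially $w=z$. Choose $m$ beyond the last disagreement with $\inf_{n\ge m}S_n(w)/n>\alpha$. For $m'>m$ and $t\in[0,1]$, let $w^t$ equal $(1-t)z+ty$ on $(m,m']$ and $w$ elsewhere.

Since $\underline d(y)<\alpha$, we can fix $m'$ with $S_{m'}(w^1)<\alpha m'$. The function $t\mapsto\inf_{n\ge m}S_n(w^t)/n$ is Lipschitz, so it equals $\alpha$ for some $t$. For this $t$ the infimum is attained at some $n'$, because $\underline d(w^t)>\alpha$.

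Repeat with $w^t$ in place of $w$, taking the next $m$ larger than $m'$ and $n'$. The limiting profile $r'$ satisfies $S_n(r')\ge\alpha n$ for all large $n$, with equality infinitely often. This proves the claim.

By the claim and Lemma 3,
$$\dim E_\alpha=\dim\underline E_\alpha\quad(\alpha\le\alpha_0),\qquad \dim E_\alpha=\dim G([\alpha,\infty))\quad(\alpha\ge\alpha_0).$$
Reversing the inequalities and replacing infima by suprema proves the claim for $\overline d$ and $\beta_0$. This gives
$$\dim F_\alpha=\dim\overline F_\alpha\quad(\alpha\ge\beta_0),\qquad \dim F_\alpha=\dim G((-\infty,\alpha])\quad(\alpha\le\beta_0).$$
Finally, $E_\alpha\cap F_\alpha=G(\{\alpha\})$. Theorem A and Step 1 now give all the formulas.

**Step 3: sharpness.** Take $p_n=2^{-n}$ when $n$ is a factorial, and $p_n=1/2$ otherwise. Then $M_n\le n$ and $\beta_0=3/2$. We have $\overline d(x)=2$ if $x_{k!}=0$ for infinitely many $k$, and $\overline d(x)=1$ otherwise. So $F_{7/4}=\emptyset$, whereas $D^-(7/4)=\dim\overline F_{7/4}=1$. ∎

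## 6. The multifractal formalism

With $\xi=\frac12\ln\frac p{1-p}$, we have
$$\varphi(p,q)=1-q+\frac{\psi_\xi(q)}{\ln2},\qquad\psi_\xi(q)=\ln\cosh(q\xi)-q\ln\cosh\xi.\tag{8}$$
We need two facts, versions of which appear in [BT].

**(F1)** $0\le\tau_n''(q)=O(q^{-2})$ uniformly in $n$, for $q\neq0$. This follows from $\psi_\xi''(q)=\xi^2/\cosh^2(q\xi)$.

**(F2)** If $\tau_n(q)$ converges and $\tau'(q)$ exists, then $\tau_n'(q)\to\tau'(q)$. To see this, take upper limits in $t\tau_n'(q)\le\tau_n(q+t)-\tau_n(q)$, and let $t\to0^\pm$.

**Proof of Theorem C.** Put $s=\tau^*(\alpha)=\alpha q+\tau(q)$, $h_n=h_n(q)$ and $g=(g_i(q))_i$. Then $S_n(g)=-n\tau_n'(q)$ and $H_n(g)=nh_n$. By (6), every profile $r$ satisfies
$$\Delta_n(r):=q\frac{S_n(r)}n+\tau_n(q)-\frac{H_n(r)}n=\frac1n\sum_{i\le n}\mathrm{KL}(r_i\|g_i)\ge0.\tag{9}$$
By Pinsker's inequality and uniform continuity of $H$, there is a function $\omega$, with $\omega(\varepsilon)\to0$ as $\varepsilon\downarrow0$, such that
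$$\Delta_n(r)\le\varepsilon\quad\Longrightarrow\quad\max_{m\le n}|H_m(r)-mh_m|\le n\,\omega(\varepsilon).\tag{10}$$

(a) Let $D=D^+$ if $q>0$, and $D=D^-$ if $q<0$. Taking $q_i\equiv q$ gives $D(t)\le tq+\tau(q)$ for all $t$. By Theorem A, including part (b), it follows that $\dim L_\alpha=s$ if and only if $D(\alpha)=s$.

Suppose $D(\alpha)=s$. By (7), there are $n_k\to\infty$ and profiles $r^k$ with
$$qS_{n_k}(r^k)/n_k\le q\alpha+o(1),\qquad\min_{m\le n_k}H_m(r^k)/m\ge s-o(1).$$
Then (9) gives
$$0\le\Delta_{n_k}(r^k)\le\tau_{n_k}(q)-\tau(q)+o(1).$$
Hence $\tau_{n_k}(q)\to\tau(q)$ and $\Delta_{n_k}(r^k)\to0$. Using (9) again, $H_{n_k}(r^k)/n_k\to s$. Now (10) yields the second condition in (3), and also $h_{n_k}\to s$. The first condition follows from
$$-q\tau_{n_k}'(q)=h_{n_k}-\tau_{n_k}(q)\to q\alpha.$$

Conversely, assume (3). Let $r^k_i=1/2$ for $i\le\delta n_k$, and $r^k_i=g_i$ otherwise. Then
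$$\min_{m\le n_k}H_m(r^k)/m\ge\min_{\delta n_k\le m\le n_k}h_m.$$
Since $\sum_{i\le n}M_i=O(n)$, we also have $S_{n_k}(r^k)/n_k=\alpha+O(\delta)+o(1)$. Letting $\delta\downarrow0$ and using (7) gives $D(\alpha)\ge s$.

(b) Suppose $\dim(E_\alpha\cap F_\alpha)=s$. By Lemma 1, for each $\varepsilon>0$ there is a profile $r$ with $S_n(r)/n\to\alpha$ and $\underline h(r)\ge s-\varepsilon$. By (9), $\overline h(r)\le s$ and
$$0\le\Delta_n(r)\le\tau_n(q)-\tau(q)+\varepsilon+o(1).$$
As $\varepsilon$ is arbitrary, $\tau_n(q)\to\tau(q)$, and (10) gives $h_n\to s$. Thus $\tau_n'(q)\to-\alpha$. By (F1), $\tau(q+t)=\tau(q)-\alpha t+O(t^2)$, so $\tau'(q)$ exists.

The converse is the argument of [BT]. By (F2), $h_n\to s$, so $\nu_g$ has local dimension $s$ almost everywhere. Since
$$-\log\nu_g(I_n(x))=qS_n(x)+n\tau_n(q),$$
we get $\nu_g(E_\alpha\cap F_\alpha)=1$. Hence $s\le\dim(E_\alpha\cap F_\alpha)\le D(\alpha)\le s$. ∎

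**Example: the limit functions of $(\tau_n)$ do not determine the spectrum.** Use the weights $1/2$ and $p\ne1/2$, and write $\varphi=\varphi(p,\cdot)$. Let $\theta_n$ be the frequency of $1/2$ among $p_1,\dots,p_n$. Consider two products with $\theta_n=\theta(n)+o(1)$, where
$$\text{(I)}\quad\theta(t)=\tfrac12+\tfrac14\sin\ln t,\qquad\qquad\text{(II)}\quad\theta(t)=\tfrac12+\tfrac14\sin\ln\ln t.$$
Both exist because $(t\theta(t))'\in(0,1)$ for large $t$. In both cases $\tau_n=\theta_n(1-q)+(1-\theta_n)\varphi$, so the two sequences have the same limit functions.

Let $0<q\le1$ and $\alpha=-\tau'(q^-)$, and put $h=\varphi(q)-q\varphi'(q)<1$. On $[0,1]$ we have $\tau=\frac34(1-q)+\frac14\varphi$. Therefore
$$\tau^*(\alpha)=\tfrac34+\tfrac14h,\qquad h_n(q)=\theta_n+(1-\theta_n)h.$$
Condition (3) says that $\theta_m\to3/4$ uniformly on $[\delta n_k,n_k]$, for every $\delta$. This is impossible in (I) and possible in (II).

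Consequently, $\dim\underline E_\alpha<\tau^*(\alpha)$ in (I), while $\dim E_\alpha=\tau^*(\alpha)$ in (II). For $q<1$, the upper bound in (1) is thus strict in (I), and the lower bound is strict in (II). Taking $q=1$ in (II) shows that the maximum in (1) cannot be replaced by a minimum.

## 7. Proof of Theorem D

### Necessity

The finite function $\tau$ is convex, so $Q$ is at most countable. Since $\varphi(p,-q)=\varphi(p,q)-q\log(p(1-p))$, we have
$$\tau_n(-q)=\tau_n(q)-2q\tau_n'(0)=\tau_n(q)+q\tau_n(-1).\tag{11}$$

Suppose $0\notin Q$. As $\tau_n(0)=1$, (F2) gives $\tau_n'(0)\to\tau'(0)$. Then $\tau(-q)=\tau(q)-2q\tau'(0)$, so $Q=-Q$.

Suppose $1\notin Q$. As $\tau_n(1)=0$, (F2) gives $\tau_n'(1)\to\tau'(1)$. By (F1) and (11), for small $t$,
$$\tau(-1-t)=t\tau'(1)+(1+t)\tau(-1)+O(t^2).$$
Hence $-1\notin Q$.

### Sufficiency

If $Q=\emptyset$, take constant weights. Assume now that $Q\neq\emptyset$. Let $V$ be the space of finite sums $\sum_pc_p\varphi(p,\cdot)$ with $p\in I\cap\mathbb Q$ and $\sum_pc_p=0$.

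**Step 1: linear relations on $V$.** Write $\delta_q$ for evaluation at $q$, and $\delta_q'$ for evaluation of the derivative at $q$. To a finite linear combination $\Lambda$ of these functionals, attach the sequence
$$\widehat\Lambda=\big(\Lambda(q^{2k}-q)\big)_{k\ge1}.$$
We claim that $\Lambda$ vanishes on $V$ if and only if $\widehat\Lambda=0$.

The function $\xi\mapsto\Lambda\psi_\xi$ is real analytic on $\mathbb R$ and vanishes at $0$. By (8), $\Lambda$ vanishes on $V$ exactly when this function is constant on the interval corresponding to $I$, that is, identically zero. Its Taylor series is
$$\sum_{k\ge1}a_k\widehat\Lambda_k\,\xi^{2k},\qquad\text{where }\ln\cosh\xi=\sum_{k\ge1}a_k\xi^{2k}.$$
Every $a_k$ is nonzero, because every odd Taylor coefficient of $\tanh$ is nonzero. This proves the claim.

The sequences $A_z=(z^k)_k$ and $B_z=(kz^k)_k$, for $z>0$, are linearly independent. We have
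$$\widehat{\delta_0}=0,\qquad\widehat{\delta_0'}=-A_1,\qquad\widehat{\delta_q}=A_{q^2}-qA_1,\qquad\widehat{\delta_q'}=\tfrac2qB_{q^2}-A_1\quad(q\ne0).\tag{12}$$

For a finite family $\mathcal F$ of these functionals, let $V_{\mathcal F}$ be their common kernel in $V$. By the claim, $\Lambda$ vanishes on $V_{\mathcal F}$ exactly when $\widehat\Lambda$ lies in the span of the sequences attached to $\mathcal F$.

Let $Q(\mathcal F)$ be the set of $q$ such that $\delta_q$ vanishes on $V_{\mathcal F}$ but $\delta_q'$ does not. For $c\notin\{0,\pm1\}$, (12) gives the following table.

| $\mathcal F$ | generators of the span | common zeros of $V_{\mathcal F}$ | $Q(\mathcal F)$ |
|---|---|---|---|
| empty | none | $0,1$ | $\{0,1\}$ |
| $\delta_1'$ | $2B_1-A_1$ | $0,1$ | $\{0\}$ |
| $\delta_1',\delta_c$ | $2B_1-A_1,\ A_{c^2}-cA_1$ | $0,1,c$ | $\{0,c\}$ |
| $\delta_0'$ | $A_1$ | $0,\pm1$ | $\{-1,1\}$ |
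| $\delta_0',\delta_1',\delta_c$ | $A_1,\ B_1,\ A_{c^2}$ | $0,\pm1,\pm c$ | $\{-c,c\}$ |

Every $Q$ satisfying conditions 1–3 is a countable union of sets from the last column. Write $Q=\bigcup_kQ(\mathcal F_k)$.

**Step 2: a function with corners exactly on $Q$.** Each $V_{\mathcal F_k}$ has a countable spanning family
$$\chi_{k,l}=\sum_pc_p^{k,l}\varphi(p,\cdot),\qquad\sum_pc_p^{k,l}=0.$$
Rescale these functions so that $\sum_{k,l,p}|c_p^{k,l}|\le1$. Define
$$\gamma_k(q)=(\chi_{k,l}(q))_l\in\ell^2,\qquad\Psi(q)=\sum_k\|\gamma_k(q)\|_2.$$

The first two $q$-derivatives of $\varphi$ are bounded on $I\times\mathbb R$. So each $\gamma_k$ is $C^1$, and $\sum_k\sup_q\|\gamma_k'(q)\|_2<\infty$. One-sided derivatives of $\Psi$ can therefore be computed term by term, which gives
$$\Psi'(q^+)-\Psi'(q^-)=2\sum_{k:\,\gamma_k(q)=0}\|\gamma_k'(q)\|_2.$$
This is positive exactly when $q\in Q$.

**Step 3: realization.** Choose a probability vector $\pi$ on $I\cap\mathbb Q$ with $\pi_p\ge\sum_{k,l}|c_p^{k,l}|$. Then
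$$\mathcal K=\Big\{\pi+\sum_{k,l}b_{k,l}\,c^{k,l}\ :\ \sum_lb_{k,l}^2\le1\text{ for every }k\Big\}$$
is a convex set of probability vectors, and
$$\sup_{\lambda\in\mathcal K}\sum_p\lambda_p\varphi(p,q)=\sum_p\pi_p\varphi(p,q)+\Psi(q).\tag{13}$$
The first term on the right is $C^1$. So it suffices to find weights for which $\tau$ equals (13).

Since $\ell^1$ is separable, there are finitely supported rational probability vectors $\lambda^j$ whose $\ell^1$-distance to $\mathcal K$ tends to $0$ and which accumulate at every point of $\mathcal K$. Let $w_j$ be a finite word of weights with frequency vector $\lambda^j$. Form $(p_n)$ by writing $R_1$ copies of $w_1$, then $R_2$ copies of $w_2$, and so on, where
$$R_j|w_j|\ge j\Big(|w_{j+1}|+\sum_{i<j}R_i|w_i|\Big).$$

At the end of the $j$-th run, the frequency vector of $p_1,\dots,p_n$ is $\lambda^j+o(1)$ in $\ell^1$. During the next run it is within $o(1)$ of a convex combination of $\lambda^j$ and $\lambda^{j+1}$. The frequency vectors therefore approach $\mathcal K$ and accumulate at each of its points.

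For fixed $q$, the function $\varphi(\cdot,q)$ is bounded on $I$. Hence $\limsup_n\tau_n(q)$ equals (13), as required. ∎
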